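\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\FS}{\mathfrak{FS}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
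\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Amalgamation of operators and genericity]{Amalgamation of operators and the Beanland--Causey genericity conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when all members of a collection $\cC$ of operators between separable Banach spaces factor through restrictions of one such operator which fixes no copy of $C[0,1]$. This happens if and only if the Bourgain $C[0,1]$-index is bounded on $\cC$ by a countable ordinal. Two conjectures of K. Beanland and R. Causey follow: the finitely strictly singular operators are not generic, and neither is any class of operators defined by a countable bound on a Bourgain index.

We also prove that the following ideals are strongly bounded: the operators fixing no copy of $C[0,1]$, those fixing no copy of $c_0$, those fixing no copy of $\ell_p$ for a given $1<p<\infty$, the completely continuous operators, and the weak Banach--Saks operators.
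\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A classical theorem of J. Bourgain \cite{Bourgain} says that a separable Banach space which contains every separable reflexive space must contain $C(\Delta)$, where $\Delta$ is the Cantor set, and hence every separable Banach space. B. Bossard \cite{Bossard} placed this result within descriptive set theory, and P. Dodos \cite{Dodos} found its exact scope. Building on work of S. Argyros and P. Dodos \cite{AD}, he proved that a class of separable Banach spaces embeds into a single non-universal separable space if and only if Bourgain's index is bounded on the class by a countable ordinal. In this paper we prove the corresponding theorem for operators.

Let us review the setting. W.B. Johnson and A. Szankowski \cite{JS} showed that no separable space admits a factorization of every compact operator, so universality questions for operators have to allow passing to subspaces. An operator $A:X\to Y$ \emph{factors through a restriction} of $U:Z\to W$ if there are closed subspaces $Z_0\subset Z$ and $W_0\subset W$ with $U(Z_0)\subset W_0$, and operators $C:X\to Z_0$ and $D:W_0\to Y$, such that $A=DUC$. Equivalently, there is an operator $C:X\to Z$ with
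\begin{equation}\label{EqDom}
\|Ax\|\leq\|UCx\|\quad\text{for all }x\in X.
\end{equation}
An operator \emph{fixes a copy} of a space $E$ if it is an isomorphism on a subspace isomorphic to $E$, and it is \emph{$E$-singular} otherwise. We write $\cL$ for the standard Borel space of operators between separable Banach spaces, introduced by K. Beanland and D. Freeman \cite{BF} (see Subsection \ref{SubsecCoding}). The following notions are due to K. Beanland and R. Causey \cite{BC}.

\begin{definition}
Let $\cC\subset\cL$. We say that $U\in\cL$ \emph{bounds} $\cC$ if every member of $\cC$ factors through a restriction of $U$. The class $\cC$ is \emph{generic} if every $U\in\cL$ which bounds $\cC$ also bounds $\cL$. It is \emph{strongly bounded} if every analytic subset of $\cC$ is bounded by a member of $\cC$.
\end{definition}

By \eqref{EqDom}, an operator bounds $\cL$ if and only if it fixes a copy of $C(\Delta)$. Thus a class fails to be generic exactly when some $C(\Delta)$-singular operator bounds it.

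Beanland and Causey proved that many classical ideals are generic, among them the weakly compact, the strictly singular and the completely continuous operators. They also proved that the weakly compact operators are strongly bounded. The following cases were left open in \cite[Section 2]{BC}. Here $r_{\fS}$ and $r_E$ are the ordinal indices, introduced in \cite{BCFW}, which measure strict singularity and $E$-singularity for a space $E$ with a normalized basis (see Subsection \ref{SubsecTrees}).
\begin{enumerate}
\item[(a)] They conjectured that the ideal $\FS$ of finitely strictly singular operators is not generic.
\item[(b)] They asked whether $\fS^\xi=\{A:r_{\fS}(A)\leq\omega^\xi\}$ is generic for some $\xi<\omega_1$.
\item[(c)] They conjectured that $\fS E^\xi=\{A:r_E(A)\leq\omega^\xi\}$ is not generic for any $E$ and any $\xi<\omega_1$.
\end{enumerate}

Our first result characterizes the generic classes.

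\begin{theorem}\label{ThmGeneric}
The following are equivalent for every $\cC\subset\cL$.
\begin{enumerate}
\item $\cC$ is not generic.
\item $\sup\{r_{C(\Delta)}(A):A\in\cC\}<\omega_1$.
\item $\cC$ is contained in an analytic set of $C(\Delta)$-singular operators.
\end{enumerate}
\end{theorem}

This settles (a), (b) and (c), the first two in a stronger form.

\begin{corollary}\label{CorConj}
Let $\xi<\omega_1$ and let $E$ be a Banach space with a normalized basis. None of the classes $\FS$, $\fS^\xi$ and $\fS E^\xi$ is generic. Moreover, $\FS$ and $\fS^\xi$ are bounded by an operator $U\in\cL$ such that every infinite dimensional subspace on which $U$ is an isomorphism contains $\ell_1$.
\end{corollary}

The substantial implication in Theorem \ref{ThmGeneric} is (3)$\Rightarrow$(1), which is the first item of the next theorem. Recall that an infinite dimensional Banach space is \emph{minimal} if it embeds into each of its closed infinite dimensional subspaces.

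\begin{theorem}\label{ThmSB}
Each of the following subsets of $\cL$ is strongly bounded:
\begin{enumerate}
\item the $C(\Delta)$-singular operators;
\item the $E$-singular operators, where $E$ is a minimal space not containing $\ell_1$, for instance $c_0$ or $\ell_p$ with $1<p<\infty$;
\item the completely continuous operators;
\item the weak Banach--Saks operators.
\end{enumerate}
\end{theorem}

The analogues of (1) and (2) for spaces are the main results of \cite{Dodos}. One might hope to reduce to them by factoring each operator through a space with the same property. Such factorizations exist for weakly compact operators \cite{DFJP}, but not in general. For example, N. Ghoussoub and W.B. Johnson \cite{GJ} constructed a completely continuous, hence $c_0$-singular, operator which factors only through spaces containing $c_0$. We therefore amalgamate the operators themselves. All the results above come from the following theorem. For a basic sequence $(u_j)_j$, we denote its closed span by $[u_j]$ and its coordinate functionals on $[u_j]$ by $(u_j^*)_j$.

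\begin{theorem}\label{ThmAmalg}
Let $\cA\subset\cL$ be nonempty and analytic. There is an operator $U:Z\to W$ between separable Banach spaces with the following properties.
\begin{enumerate}
\item For every $A:X\to Y$ in $\cA$ there are an isomorphic embedding $J:X\to Z$ and $c\geq1$ such that
\[c^{-1}\|Ax\|\leq\|UJx\|\leq c\|Ax\|\quad\text{for all }x\in X.\]
In particular, $U$ bounds $\cA$.
\item Let $E$ be a Banach space with no complemented copy of $\ell_1$, let $S:E\to Z$ be an operator, and let $\eps>0$. Then there are $A_i:X_i\to Y_i$ in $\cA$, $1\leq i\leq k$, and a compact operator $R$ from $E$ into some Banach space, such that the following holds. Whenever $(u_j)_j$ is a basic sequence in $E$ with $\sum_j\|u_j^*\|\,\|Ru_j\|<1$, there are operators $S_i:[u_j]\to X_i$ with
\[\|USu\|\leq\max_{i\leq k}\|A_iS_iu\|+\eps\|u\|\quad\text{for all }u\in[u_j].\]
\end{enumerate}
\end{theorem}

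Let us describe the proof and its sources. As in \cite{AD}, the members of $\cA$ are placed along the branches of a tree. As in the work of O. Kurka \cite{Kurka}, the nodes carry rational finite dimensional spaces. Both papers rely on the projections of a Schauder basis, and in \cite{Dodos} a basis is supplied by the Bourgain--Pisier construction \cite{BP}. We do not use bases for the members of $\cA$. Instead, we take advantage of the fact that the norm of $Z$ and the seminorm $\|U\cdot\|$ can be chosen separately. The norm is as large as possible: $Z$ is an iterated $\ell_1$-pushout, an operation familiar from \cite{BP}. The seminorm is kept small: it is defined by finitely many Hahn--Banach extensions for each node. The first choice forces $S$ to concentrate on finitely many branches. The second makes the contribution of the remaining nodes compact.

The operator $U$ is constructed in Section \ref{SecConstr}, and Theorem \ref{ThmAmalg} is proved in Section \ref{SecInto}. Section \ref{SecSB} deals with strong boundedness and Section \ref{SecGeneric} with genericity. Section \ref{SecQuestions} contains some remarks and questions.

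\section{Preliminaries}

All Banach spaces are real, all operators are bounded and linear, and $B_X$ is the closed unit ball of $X$. Our references for Banach space theory and descriptive set theory are \cite{AK} and \cite{Kechris}, respectively.

\subsection{The space of operators}\label{SubsecCoding}
Let $\SB$ be the standard Borel space of closed subspaces of $C(\Delta)$. Fix Borel maps $d_n:\SB\to C(\Delta)$ such that $(d_n(X))_n$ is a dense sequence in $X$ for each $X\in\SB$. Following \cite{BF}, an operator $A:X\to Y$ with $X,Y\in\SB$ is identified with the triple $(X,Y,(Ad_n(X))_n)$. These triples form a Borel subset $\cL$ of $\SB\times\SB\times C(\Delta)^\N$. Other operators between separable spaces are regarded as members of $\cL$ by taking isometric copies of the spaces.

The relation ``$x\in X$ and $Ax=y$'' is Borel in $(A,x,y)\in\cL\times C(\Delta)^2$. Indeed, it holds if and only if for every $m$ there is $n$ with $\|x-d_n(X)\|<1/m$ and $\|y-Ad_n(X)\|<1/m$.

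\subsection{Trees and ordinal indices}\label{SubsecTrees}
A \emph{tree} on a set $\Lambda$ is a set $T$ of finite sequences in $\Lambda$ which is closed under initial segments. We write $s\preceq t$ if $s$ is an initial segment of $t$, and $|t|$ for the length of $t$. For $t\neq\emptyset$, its immediate predecessor is $t^-$. We put
\[T_t=\{s\in T:t\preceq s\}.\]
The set of infinite branches of $T$ is $[T]$, and $T$ is \emph{pruned} if every node lies on a branch. The initial segment of length $n$ of $\sigma\in[T]$ is $\sigma|n$. We also regard $\sigma$ as the set of nodes $\{\sigma|n:n\geq0\}$.

The \emph{order} $o(T)$ is the least ordinal number of times that the maximal nodes must be removed to exhaust $T$, with $o(T)=\infty$ if $[T]\neq\emptyset$. If there is a strictly monotone map $T\to T'$, then $o(T)\leq o(T')$. For $\zeta<\omega_1$, the trees on $\N$ of order at most $\zeta$ form a Borel set (see \cite[Section 34]{Kechris}).

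Let $E$ be a Banach space with a fixed normalized basis $(b_i)_i$, let $A:X\to Y$, and let $K\geq1$. The tree $\cT_E(A,K)$ consists of the finite sequences $(x_i)_i$ in $X$ such that, for all scalars $(a_i)_i$,
\[\Big\|\sum_ia_ix_i\Big\|\leq\Big\|\sum_ia_ib_i\Big\|\leq K\Big\|\sum_ia_iAx_i\Big\|.\]
The tree $\cT_{\fS}(A,K)$ consists of the finite normalized $K$-basic sequences $(x_i)_i$ in $X$ such that $\|x\|\leq K\|Ax\|$ on their span. Set
\[r_E(A)=\sup_Ko(\cT_E(A,K))\quad\text{and}\quad r_{\fS}(A)=\sup_Ko(\cT_{\fS}(A,K)).\]
If $X$ is separable, then $A$ is $E$-singular if and only if $r_E(A)<\omega_1$ \cite[Section 3]{BCFW}.\footnote{We use the definition of $r_E$ from \cite{BCFW}, which is the source quoted in \cite{BC}. The restatement in \cite{BC} takes the $x_i$ in the unit sphere. It has to be read with the unit ball, since otherwise the identity of a strictly convex renorming of $C(\Delta)$ would have finite $c_0$-index.} For $E=C(\Delta)$ we fix any normalized basis.

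An operator $A$ is \emph{finitely strictly singular} if for every $\eps>0$ there is $n$ such that each $n$-dimensional subspace of its domain contains a vector $x$ with $\|Ax\|<\eps\|x\|$. In this case each $\cT_{\fS}(A,K)$ has finite order, so $\FS\subset\fS^1$.

\subsection{Rational seminorms}
A seminorm $r$ on $\R^n$ is \emph{rational} if $r(a)=\max_{\varphi\in\Phi}|\langle\varphi,a\rangle|$ for some nonempty finite $\Phi\subset\Q^n$. There are countably many such seminorms, and for each of them the set of functionals $\varphi$ with $|\varphi|\leq r$ is a polytope. A seminorm on $c_{00}=\bigcup_n\R^n$ is \emph{rational} if its restriction to every $\R^n$ is rational. The next lemma adapts the approximation by polytopes in \cite[Section 6]{Kurka}.

\begin{lemma}\label{LemRational}
Let $(y_i)_i$ be a sequence in a normed space whose nonzero terms are linearly independent, and let $r(a)=\|\sum_ia_iy_i\|$ for $a\in c_{00}$. There is a rational seminorm $r'$ on $c_{00}$ with $r/2\leq r'\leq r$.
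\end{lemma}

\begin{proof}
Let $I=\{i:y_i\neq0\}$. Then $r$ depends only on the coordinates in $I$ and is a norm on $c_{00}(I)$. Let $B$ be the unit ball of this norm, let $G_n=c_{00}(I)\cap\R^n$, and let $c_n=1+1/n$. Choose symmetric polytopes $B_n\subset G_n$ with rational vertices such that
\[(c_{n+1}B)\cap G_n\subset B_n\subset c_nB.\]
The set $D=\conv\bigcup_nB_n$ satisfies $B\subset D\subset2B$.

Fix $n$ and $a\in D\cap G_n$. Write $a=\lambda a'+(1-\lambda)a''$ with $\lambda\in[0,1]$, $a'\in\conv\bigcup_{m\leq n}B_m$ and $a''\in\conv\bigcup_{m>n}B_m\subset c_{n+1}B$. If $\lambda<1$, then $a''\in G_n$, so $a''\in B_n$. Hence $D\cap G_n=\conv\bigcup_{m\leq n}B_m$. This is a polytope with rational vertices and with $0$ in its interior in $G_n$, so its gauge is rational. We let $r'(a)$ be the gauge of $D$ at the restriction of $a$ to $I$.
\end{proof}

A \emph{rational pair} is a pair $(p,q)$ of rational seminorms on $c_{00}$ with $q\leq p$. It \emph{represents} $A:X\to Y$ if there are $c\geq1$ and a sequence $(x_i)_i$ with dense span in $X$ such that, for all $a\in c_{00}$,
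\begin{equation}\label{EqRep}
\frac{p(a)}{c}\leq\Big\|\sum_ia_ix_i\Big\|\leq c\,p(a)\quad\text{and}\quad\frac{q(a)}{c}\leq\Big\|\sum_ia_iAx_i\Big\|\leq c\,q(a).
\end{equation}

\begin{lemma}\label{LemRep}
Every $A\in\cL$ is represented by a rational pair.
\end{lemma}

\begin{proof}
Let $X$ be the domain of $A$. We define $(x_n)_n$ recursively. Put $X_n=\Span\{x_i:i<n\}$ and $d_n=d_n(X)$. If $d_n\in X_n$, let $x_n=0$. If $d_n\notin X_n$ and $Ad_n\in A(X_n)$, choose $x_n\in d_n+X_n$ with $Ax_n=0$. In the remaining case, let $x_n=d_n$.

The sequence $(x_n)_n$ has dense span, its nonzero terms are linearly independent, and so are the nonzero terms of $(Ax_n)_n$. Pick $\lambda>0$ with $\lambda\|A\|\leq1/2$. Lemma \ref{LemRational}, applied to $(x_n)_n$ and to $(\lambda Ax_n)_n$, gives rational seminorms $p$ and $q$ which satisfy \eqref{EqRep} for some $c$. Moreover, $q(a)\leq\frac12\|\sum_ia_ix_i\|\leq p(a)$.
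\end{proof}

\section{Amalgamating an analytic family of operators}\label{SecConstr}

In this section and the next one, $\cA$ is a fixed nonempty analytic subset of $\cL$.

Let $\Lambda$ be the countable set of all pairs of rational seminorms on the spaces $\R^n$, $n\geq1$. We identify a rational pair with the sequence of its restrictions to $\R^1,\R^2,\ldots$. In this way the rational pairs form a closed subset of $\Lambda^\N$. Let $\cP$ be the set of rational pairs which represent some member of $\cA$. A rational pair lies in $\cP$ if and only if there are $A:X\to Y$ in $\cA$, sequences $(x_i)_i$ and $(y_i)_i$ in $C(\Delta)$, and $c\in\N$ such that
\begin{itemize}
\item $x_i\in X$ and $Ax_i=y_i$ for all $i$,
\item each $d_n(X)$ is a limit of rational combinations of the $x_i$, and
\item \eqref{EqRep} holds for all rational $a$, with $y_i$ in place of $Ax_i$.
\end{itemize}
These three conditions are Borel, so $\cP$ is analytic. Hence there is a pruned tree $T$ on $\Lambda\times\N$ such that $\cP$ is the projection of $[T]$ to $\Lambda^\N$ \cite[Section 25.A]{Kechris}.

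For $\sigma\in[T]$, let $(p_\sigma,q_\sigma)$ be its projection. For $t=\sigma|n$, let $p_t$ and $q_t$ be the restrictions of $p_\sigma$ and $q_\sigma$ to $\R^n$. They depend only on $t$.

\begin{construction}
Let $V$ be the vector space with Hamel basis $(e_t)_{t\in T\setminus\{\emptyset\}}$, and let $V_t=\Span\{e_s:\emptyset\neq s\preceq t\}$ for $t\in T$. We identify $V_t$ with $\R^{|t|}$ by sending $e_s$ to the $|s|$-th unit vector. Then $p_t$ and $q_t$ are seminorms on $V_t$, and they extend $p_s$ and $q_s$ for $s\preceq t$. For $v\in V$, put
\[\|v\|=\inf\Big\{\sum_tp_t(v_t):v=\sum_tv_t\text{ is a finite sum with }v_t\in V_t\Big\}.\]
Let $Z$ be the completion of the quotient of $V$ by the kernel of this seminorm. It is a separable Banach space. We use the same symbol for a vector of $V$ and for its image in $Z$. For $\sigma\in[T]$, let $Z_\sigma$ be the closure of $\bigcup_nV_{\sigma|n}$ in $Z$.
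\end{construction}

A linear functional $f$ on $V$ is the same thing as a function $t\mapsto f(e_t)$ on $T\setminus\{\emptyset\}$, and $\supp f$ denotes the support of this function. For $r\in\{p,q\}$, call $f$ \emph{$r$-admissible} if $|f|\leq r_t$ on $V_t$ for every $t\in T$. By the definition of the norm,
\begin{equation}\label{EqDual}
B_{Z^*}=\{f:f\text{ is }p\text{-admissible}\}.
\end{equation}
Every $q$-admissible functional is $p$-admissible.

We will use the following extension principle. Let $T'\subset T$ be a subtree, and let $f$ be defined on the nodes of $T'$, with $|f|\leq r_t$ on $V_t$ for all $t\in T'$. Then $f$ has an $r$-admissible extension. Indeed, we define $f(e_t)$ for $t\notin T'$ by recursion on $|t|$, each time using the Hahn--Banach theorem to extend $f$ from $V_{t^-}$ to $V_t$.

\begin{lemma}\label{LemNorming}
For $r\in\{p,q\}$ there are sets $C^r_t$, $t\in T$, each of them the convex hull of finitely many $r$-admissible functionals, with the following properties.
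\begin{enumerate}
\item $r_t(v)=\max\{f(v):f\in C_t^r\}$ for all $v\in V_t$.
\item If $\emptyset\neq s\preceq t$ and $f\in C^r_t$, there is $g\in C^r_{s^-}$ with $\supp(f-g)\subset T_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_t$ be the polytope of functionals $\varphi$ on $V_t$ with $|\varphi|\leq r_t$. We define the sets by recursion, so that the restrictions to $V_t$ of the members of $C_t^r$ fill $K_t$. This gives (1).

Let $C^r_\emptyset=\{0\}$, and suppose that $C^r_{t^-}$ is defined. For each vertex $\varphi$ of $K_t$, choose $g\in C^r_{t^-}$ which agrees with $\varphi$ on $V_{t^-}$. Consider the function which equals $g$ on $T\setminus T_t$ and takes the value $\varphi(e_t)$ at $t$. The extension principle applies to it on the subtree $(T\setminus T_t)\cup\{t\}$. We obtain an $r$-admissible $f_\varphi$ which extends $\varphi$ and satisfies $\supp(f_\varphi-g)\subset T_t$. Let $C^r_t$ be the convex hull of the functionals $f_\varphi$.

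By convexity, (2) holds for $s=t$. The general case follows by induction on $|t|-|s|$, because $T_t\subset T_s$.
\end{proof}

Let $\Gamma=\bigcup_{t\in T}C_t^q\subset B_{Z^*}$. Define $U:Z\to\ell_\infty(\Gamma)$ by $Uz=(f(z))_{f\in\Gamma}$, and let $W$ be the closure of $U(Z)$. Then $W$ is separable, $\|U\|\leq1$, and
\[\|Uz\|=\sup\{|f(z)|:t\in T,\ f\in C^q_t\}.\]

\begin{proposition}\label{PropBranch}
Let $\sigma\in[T]$, and suppose that $(p_\sigma,q_\sigma)$ represents $A:X\to Y$. Then there are a surjective isomorphism $J:X\to Z_\sigma$ and $c\geq1$ with $c^{-1}\|Ax\|\leq\|UJx\|\leq c\|Ax\|$ for all $x\in X$.
\end{proposition}

\begin{proof}
Let $v\in V_t$. We have $\|v\|\leq p_t(v)$ by the definition of the norm, and $\|Uv\|\leq q_t(v)$ because the members of $\Gamma$ are $q$-admissible. Lemma \ref{LemNorming}(1) gives the reverse inequalities. Thus $\|v\|=p_t(v)$ and $\|Uv\|=q_t(v)$. If $(x_i)_i$ is as in \eqref{EqRep}, then $x_i\mapsto e_{\sigma|i}$ extends to the required isomorphism.
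\end{proof}

\section{Operators into the amalgamation}\label{SecInto}

Throughout this section, $E$ is a Banach space with no complemented copy of $\ell_1$, and $S:E\to Z$ is an operator. The hypothesis on $E$ is used only in the next lemma. Two sets of nodes are \emph{incomparable} if no node of one is comparable with a node of the other.

\begin{lemma}\label{LemIncomp}
If $(f_j)_j$ is a sequence in $B_{Z^*}$ with pairwise incomparable supports, then $\|S^*f_j\|\to0$.
\end{lemma}

\begin{proof}
The initial segments of a node form a chain, so at most one $f_j$ is nonzero on any given $V_t$. By \eqref{EqDual}, all finite sums $\sum_j\pm f_j$ lie in $B_{Z^*}$. Hence the series $\sum_jS^*f_j$ is weakly unconditionally Cauchy in $E^*$. We now use two theorems of C. Bessaga and A. Pe{\l}czy\'nski \cite{BePe}: if $E$ has no complemented copy of $\ell_1$, then $E^*$ does not contain $c_0$; and in a space not containing $c_0$, every weakly unconditionally Cauchy series converges. So the terms $S^*f_j$ tend to zero.
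\end{proof}

\subsection{Concentration on finitely many branches}
For $\sigma\in[T]$ and $z\in Z$, let
\[|z|_\sigma=\sup\{|f(z)|:n\geq0,\ f\in C^q_{\sigma|n}\}.\]
This is a seminorm, and $|z|_\sigma\leq\|Uz\|\leq\|z\|$.

\begin{proposition}\label{PropFinite}
For every $\eps>0$ there are $\sigma_1,\ldots,\sigma_k\in[T]$ such that
\[\|USx\|\leq\max_{i\leq k}|Sx|_{\sigma_i}+\eps\|x\|\quad\text{for all }x\in E.\]
\end{proposition}

\begin{proof}
Let $T'$ consist of $\emptyset$ and of all $t\in T$ for which some $f\in B_{Z^*}$ satisfies $\supp f\subset T_t$ and $\|S^*f\|>\eps/2$. Then $T'$ is a subtree of $T$. By Lemma \ref{LemIncomp}, it has no infinite antichain.

\begin{claim}
The tree $T'$ is covered by finitely many branches of $T$.
\end{claim}

\begin{proof}
Call a node $t$ \emph{large} if $T'\cap T_t$ is not covered by finitely many branches of $T$. Only finitely many immediate successors of $t$ lie in $T'$, so a large node has a large immediate successor. If $\emptyset$ were large, there would therefore be a branch $\sigma$ consisting of large nodes. For every $n$, the set $T'\cap T_{\sigma|n}$ would contain a node outside $\sigma$. We could then choose a sequence of nodes in $T'\setminus\sigma$ which leave $\sigma$ at strictly increasing levels. They would form an infinite antichain.
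\end{proof}

Let $\sigma_1,\ldots,\sigma_k$ cover $T'$. Fix $t\in T$, $f\in C^q_t$ and $x\in E$. If $t$ lies on some $\sigma_i$, then $|f(Sx)|\leq|Sx|_{\sigma_i}$. Otherwise, let $s$ be the shortest initial segment of $t$ which lies on none of these branches. Then $s\notin T'$, and $s^-$ lies on some $\sigma_i$. By Lemma \ref{LemNorming}(2), there is $g\in C^q_{s^-}$ with $\supp(f-g)\subset T_s$. Since $\|f-g\|\leq2$ and $s\notin T'$, we have $\|S^*(f-g)\|\leq\eps$. Hence
\[|f(Sx)|\leq|g(Sx)|+\eps\|x\|\leq|Sx|_{\sigma_i}+\eps\|x\|.\]
Taking the supremum over $t$ and $f$ finishes the proof.
\end{proof}

\subsection{Compactness along one branch}
The subspace $Z_\sigma$ need not be complemented in $Z$. We show that it is complemented in a larger subspace which contains the range of $S$ up to a compact error. For $\sigma\in[T]$, let
\[\Gamma_\sigma=\bigcup_{n\geq0}\big(C^p_{\sigma|n}\cup C^q_{\sigma|n}\big),\qquad M_\sigma=\bigcap_{f\in\Gamma_\sigma}\ker f,\qquad H_\sigma=Z_\sigma+M_\sigma.\]
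By Lemma \ref{LemNorming}(1) and density, $\Gamma_\sigma$ is $1$-norming for $Z_\sigma$. Therefore $\|y\|\leq\|y+w\|$ for all $y\in Z_\sigma$ and $w\in M_\sigma$. It follows that $H_\sigma$ is closed and that $P_\sigma(y+w)=y$ defines a contractive projection of $H_\sigma$ onto $Z_\sigma$. Since the members of $C^q_{\sigma|n}$ vanish on $M_\sigma$, we also have
\begin{equation}\label{EqProj}
|h|_\sigma=|P_\sigma h|_\sigma\leq\|UP_\sigma h\|\quad\text{for all }h\in H_\sigma.
\end{equation}
Let $Q_\sigma:Z\to Z/H_\sigma$ be the quotient map.

\begin{proposition}\label{PropCompact}
The operator $Q_\sigma S$ is compact for every $\sigma\in[T]$.
\end{proposition}

\begin{proof}
For $n\geq1$, let
\[\delta_n=\sup\{\|S^*f\|:f\in B_{Z^*},\ \supp f\subset T_{\sigma|n}\setminus\sigma\}.\]

\begin{claim}\label{ClaimTail}
We have $\delta_n\to0$.
\end{claim}

\begin{proof}
The sequence $(\delta_n)_n$ is nonincreasing. Suppose that $\delta_n>\delta>0$ for all $n$. Given $n$, choose $f\in B_{Z^*}$ with $\supp f\subset T_{\sigma|n}\setminus\sigma$ and $\|S^*f\|>\delta$. For $m>n$, let $f^{(m)}$ equal $f$ outside $T_{\sigma|m}$ and vanish on $T_{\sigma|m}$.

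If $t\notin T_{\sigma|m}$, then $f^{(m)}=f$ on $V_t$. If $t\in T_{\sigma|m}$, then each initial segment of $t$ lies in $\sigma$ or in $T_{\sigma|m}$, so $f^{(m)}=0$ on $V_t$. Hence $f^{(m)}\in B_{Z^*}$ by \eqref{EqDual}. Moreover, $f^{(m)}\to f$ at every node, and thus in the weak$^*$ topology. So $\|S^*f^{(m)}\|>\delta$ for large $m$.

Repeating this step, we obtain $n_1<n_2<\cdots$ and $f_j\in B_{Z^*}$ with $\|S^*f_j\|>\delta$ and
\[\supp f_j\subset T_{\sigma|n_j}\setminus\big(T_{\sigma|n_{j+1}}\cup\sigma\big).\]
Two comparable nodes outside $\sigma$ leave $\sigma$ at the same level. The supports are therefore pairwise incomparable, contrary to Lemma \ref{LemIncomp}.
\end{proof}

Let $N_n$ be the closed span in $Z$ of the vectors $e_t$ with $t\notin T_{\sigma|n}$. By Lemma \ref{LemNorming}(2), if $m\geq n$ and $r\in\{p,q\}$, then each member of $C^r_{\sigma|m}$ agrees on $N_n$ with a member of $C^r_{\sigma|(n-1)}$. So the restrictions to $N_n$ of the members of $\Gamma_\sigma$ span a finite dimensional space. Hence $N_n\cap M_\sigma$ has finite codimension in $N_n$, and $Q_\sigma(N_n)$ is finite dimensional.

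A functional annihilates $Z_\sigma+N_n$ exactly when it is supported in $T_{\sigma|n}\setminus\sigma$. By the Hahn--Banach theorem, $Sx$ is at distance at most $\delta_n$ from $Z_\sigma+N_n$ for each $x\in B_E$. Since $Q_\sigma$ vanishes on $Z_\sigma$, the bounded set $Q_\sigma S(B_E)$ lies within distance $\delta_n$ of the finite dimensional space $Q_\sigma(N_n)$. By Claim \ref{ClaimTail}, it is totally bounded.
\end{proof}

We can now prove the amalgamation theorem.

\begin{proof}[Proof of Theorem \ref{ThmAmalg}]
By Lemma \ref{LemRep}, every $A\in\cA$ is represented by $(p_\sigma,q_\sigma)$ for some $\sigma\in[T]$. So (1) follows from Proposition \ref{PropBranch}.

For (2), let $\sigma_1,\ldots,\sigma_k$ be given by Proposition \ref{PropFinite} for $\eps/2$. Choose $A_i:X_i\to Y_i$ in $\cA$ represented by $(p_{\sigma_i},q_{\sigma_i})$. Proposition \ref{PropBranch} gives operators $L_i:Z_{\sigma_i}\to X_i$, namely multiples of the inverses of the isomorphisms found there, such that $\|Uy\|\leq\|A_iL_iy\|$ for all $y\in Z_{\sigma_i}$. Define
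\[R:E\to\Big(\bigoplus_{i\leq k}Z/H_{\sigma_i}\Big)_{\ell_\infty},\qquad Rx=\frac2\eps\,(Q_{\sigma_i}Sx)_{i\leq k}.\]
This operator is compact by Proposition \ref{PropCompact}.

Let $(u_j)_j$ be a basic sequence with $\sum_j\|u_j^*\|\,\|Ru_j\|<1$, and fix $i\leq k$. Then $\sum_j\|u_j^*\|\,\|Q_{\sigma_i}Su_j\|<\eps/2$. So we can choose $h_{i,j}\in H_{\sigma_i}$ with
\[\sum_j\|u_j^*\|\,\|Su_j-h_{i,j}\|<\eps/2.\]
The formula $D_iu=\sum_ju_j^*(u)(Su_j-h_{i,j})$ defines an operator $D_i:[u_j]\to Z$ of norm less than $\eps/2$. Since $(S-D_i)u_j=h_{i,j}$, the operator $S-D_i$ maps $[u_j]$ into $H_{\sigma_i}$. Put
\[S_i=L_iP_{\sigma_i}(S-D_i):[u_j]\to X_i.\]
By \eqref{EqProj}, for every $u\in[u_j]$,
\[|Su|_{\sigma_i}\leq|(S-D_i)u|_{\sigma_i}+\frac\eps2\|u\|\leq\|A_iS_iu\|+\frac\eps2\|u\|.\]
Combining this with the choice of $\sigma_1,\ldots,\sigma_k$ gives (2).
\end{proof}

\section{Strongly bounded classes of operators}\label{SecSB}

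Let $\cA$ and $U:Z\to W$ be as in Theorem \ref{ThmAmalg}. We show that $U$ inherits from the members of $\cA$ each of the properties in Theorem \ref{ThmSB}.

\subsection{Copies of $C(\Delta)$}
We need the following theorem of H. Rosenthal \cite{Rosenthal}: if $K$ is a compact metric space and the adjoint of an operator $B:C(K)\to Y$ has nonseparable range, then $B$ fixes a copy of $C(\Delta)$. The selection of clopen sets in the next proof follows \cite[Section 3]{Dodos}.

\begin{proposition}\label{PropCK}
If $U$ fixes a copy of $C(\Delta)$, then so does some $A\in\cA$.
\end{proposition}

\begin{proof}
Let $S:C(\Delta)\to Z$ satisfy $\|USx\|\geq\|x\|$ for all $x$. The dual of $C(\Delta)$ is weakly sequentially complete, so $C(\Delta)$ has no complemented copy of $\ell_1$. Let $A_1,\ldots,A_k$ and $R$ be given by Theorem \ref{ThmAmalg}(2) for $\eps=1/2$.

Every nonempty clopen subset of $\Delta$ contains a sequence of pairwise disjoint nonempty clopen sets. Their indicator functions are weakly null, so $R$ sends them to a norm null sequence. We can therefore choose nonempty clopen sets $O_s$, $s\in\{0,1\}^{<\N}$, such that $O_{s0}$ and $O_{s1}$ are disjoint, $O_{s0}\cup O_{s1}\subsetneq O_s$, and $\sum_s\|R1_{O_s}\|<1/2$. For finitely supported scalars $(a_s)_s$ we have
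\[\Big\|\sum_sa_s1_{O_s}\Big\|=\max_t\Big|\sum_{s\preceq t}a_s\Big|.\]
Listing the functions $1_{O_s}$ in order of nondecreasing length of $s$ thus gives a normalized monotone basic sequence $(u_j)_j$. In particular, $\|u_j^*\|\leq2$, so $\sum_j\|u_j^*\|\,\|Ru_j\|<1$. We obtain operators $S_i$ on $F=[u_j]$ with
\[\max_{i\leq k}\|A_iS_iu\|\geq\|u\|/2\quad\text{for all }u\in F.\]
Hence $F^*$ is the sum of the ranges of the adjoints $(A_iS_i)^*$.

The space $F$ is a separable closed subalgebra of $C(\Delta)$ with unit $1_{O_\emptyset}$, so it is isometric to $C(K)$ for some compact metric $K$. Its dual is nonseparable: choosing a point in $\bigcap_nO_{\gamma|n}$ for each $\gamma\in\{0,1\}^\N$ gives uncountably many evaluations at mutual distance at least $1$. So some $(A_iS_i)^*$ has nonseparable range. By Rosenthal's theorem, $A_iS_i$ is an isomorphism on a subspace $G$ isomorphic to $C(\Delta)$. Then $S_i$ is an isomorphism on $G$, and $A_i$ is an isomorphism on $S_i(G)$.
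\end{proof}

\subsection{Subspaces not containing $\ell_1$}

\begin{proposition}\label{PropMinimal}
Suppose that $U$ is an isomorphism on a closed infinite dimensional subspace $E\subset Z$ which does not contain $\ell_1$. Then some $A\in\cA$ fixes a copy of a closed infinite dimensional subspace of $E$.
\end{proposition}

\begin{proof}
Let $S$ be a multiple of the inclusion $E\to Z$ with $\|USx\|\geq\|x\|$ for all $x\in E$. Apply Theorem \ref{ThmAmalg}(2) with $\eps=1/2$. The compact operator $R$ is not bounded below on any subspace of finite codimension. Mazur's construction of basic sequences therefore gives a normalized basic sequence $(u_j)_{j\geq1}$ in $E$ with basis constant at most $2$ and $\|Ru_j\|<2^{-j-2}$. As $\|u_j^*\|\leq4$, we obtain operators $S_i$ such that $u\mapsto(A_iS_iu)_{i\leq k}$ is an isomorphic embedding of $[u_j]$.

A finite sum of strictly singular operators is strictly singular. Hence some $A_iS_i$ is an isomorphism on a closed infinite dimensional subspace $G\subset[u_j]$, and $A_i$ fixes a copy of $G$.
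\end{proof}

\subsection{Weakly null sequences}
An operator is \emph{completely continuous} if it maps weakly null sequences to norm null sequences. It is \emph{weak Banach--Saks} if the image of every weakly null sequence has a subsequence whose Ces\`aro means converge in norm, necessarily to $0$.

\begin{proposition}\label{PropSeq}
Let $(z_j)_j$ be weakly null in $Z$ and let $\eps>0$. There are a subsequence $(z_j')_j$, operators $A_i:X_i\to Y_i$ in $\cA$, $i\leq k$, and weakly null sequences $(x_{i,j})_j$ in $X_i$ such that, for all $a\in c_{00}$,
\[\Big\|\sum_ja_jUz'_j\Big\|\leq\max_{i\leq k}\Big\|\sum_ja_jA_ix_{i,j}\Big\|+\eps\sum_j|a_j|.\]
\end{proposition}

\begin{proof}
If $(z_j)_j$ has a norm null subsequence, we may take $x_{i,j}=0$. So assume that $\liminf_j\|z_j\|>0$. The closed absolutely convex hull of $(z_j)_j$ is weakly compact. By \cite[Lemma 1]{DFJP}, it is contained in $S(B_E)$ for some reflexive space $E$ and some injective operator $S:E\to Z$. Write $z_j=Su_j$ with $u_j\in B_E$. Every weak cluster point of $(u_j)_j$ lies in $\ker S$, so $(u_j)_j$ is weakly null. Also, $\liminf_j\|u_j\|>0$.

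Let $A_1,\ldots,A_k$ and $R$ be given by Theorem \ref{ThmAmalg}(2). Passing to a subsequence, we may assume that $(u_j)_j$ is basic and $\sup_j\|u_j^*\|<\infty$. Since $\|Ru_j\|\to0$, a further subsequence satisfies $\sum_j\|u_j^*\|\,\|Ru_j\|<1$. It remains to put $x_{i,j}=S_iu_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSB}]
Let $\cA$ be a nonempty analytic subset of one of the four classes. The operator $U$ bounds $\cA$, so we only have to check that it belongs to the same class. For (1) this is Proposition \ref{PropCK}. For (2) it follows from Proposition \ref{PropMinimal} and the minimality of $E$.

For (3), Proposition \ref{PropSeq} shows that, for every $\eps>0$, each weakly null sequence in $Z$ has a subsequence $(z_j')_j$ with $\limsup_j\|Uz'_j\|\leq\eps$. Hence $U$ is completely continuous.

For (4), we use the theorem of P. Erd\H{o}s and M. Magidor \cite{EM}: every bounded sequence in a Banach space has a subsequence such that either all or none of its subsequences have convergent Ces\`aro means. Let $(z_j)_j$ be weakly null in $Z$, let $\eps>0$, and apply Proposition \ref{PropSeq}. Since the $A_i$ are weak Banach--Saks, we can pass to a further subsequence so that, for each $i\leq k$, all subsequences of $(A_ix_{i,j})_j$ have norm null Ces\`aro means. Then every subsequence $(z_j'')_j$ of the resulting sequence satisfies
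\[\limsup_n\Big\|\frac1n\sum_{j\leq n}Uz''_j\Big\|\leq\eps.\]
Do this successively for $\eps=1,\frac12,\frac13,\ldots$ and take the diagonal subsequence. Its image under $U$ has norm null Ces\`aro means.
\end{proof}

\section{Generic classes of operators}\label{SecGeneric}

It remains to pass from ordinal bounds to analytic sets.

\begin{lemma}\label{LemBorel}
Let $\zeta<\omega_1$, and let $E$ be a space with a normalized basis.
\begin{enumerate}
\item The set $\{A\in\cL:r_E(A)\leq\zeta\}$ is contained in a Borel set of $E$-singular operators.
\item The set $\{A\in\cL:r_{\fS}(A)\leq\zeta\}$ is contained in a Borel set of strictly singular operators.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $A:X\to Y$ in $\cL$ and $K\in\N$, let $\cT'(A,K)$ be the tree of all finite sequences $(n_i)_i$ in $\N$ with $(d_{n_i}(X))_i\in\cT_E(A,K)$. It suffices to test the defining inequalities on rational scalars, so $A\mapsto\cT'(A,K)$ is Borel. Hence
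\[\cB=\{A\in\cL:o(\cT'(A,K))\leq\zeta\text{ for all }K\in\N\}\]
is Borel. Since $o(\cT'(A,K))\leq o(\cT_E(A,K))$, it contains every $A$ with $r_E(A)\leq\zeta$.

Suppose that $A$ fixes a copy of $E$. Take $J:E\to X$ and $\delta>0$ with $\|J\|\leq1/2$ and $\|AJx\|\geq2\delta\|x\|$ for all $x\in E$. Choose $(n_i)_i$ so that
\[\sum_i\|b_i^*\|\,\|d_{n_i}(X)-Jb_i\|\leq\min\{1/2,\ \delta/\|A\|\}.\]
Then $b_i\mapsto d_{n_i}(X)$ extends to an operator $J'$ with $\|J'\|\leq1$ and $\|AJ'x\|\geq\delta\|x\|$. So $(n_i)_i$ is a branch of $\cT'(A,K)$ for $K\geq1/\delta$, and $A\notin\cB$.

(2) Define $\cT'(A,K)$ and $\cB$ in the same way, using $\cT_{\fS}(A,K)$ and the vectors $d_n(X)/\|d_n(X)\|$ with $d_n(X)\neq0$. These vectors are dense in the unit sphere of $X$. As before, $\cB$ is Borel and contains every $A$ with $r_{\fS}(A)\leq\zeta$. If $A$ is not strictly singular, it is an isomorphism on the closed span of a normalized basic sequence. A small enough perturbation of this sequence, taken from our dense set, is again basic and spans a subspace on which $A$ is an isomorphism. It gives a branch of $\cT'(A,K)$ for large $K$, so $A\notin\cB$.
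\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGeneric}]
(1)$\Rightarrow$(2). Let $U\in\cL$ be $C(\Delta)$-singular and bound $\cC$. Given $A\in\cC$, take $C$ as in \eqref{EqDom} and put $M=\max\{1,\|C\|\}$. The map $(x_i)_i\mapsto(Cx_i/M)_i$ sends $\cT_{C(\Delta)}(A,K)$ into $\cT_{C(\Delta)}(U,KM)$ and is strictly monotone. Hence $r_{C(\Delta)}(A)\leq r_{C(\Delta)}(U)<\omega_1$.

(2)$\Rightarrow$(3). This is Lemma \ref{LemBorel}(1).

(3)$\Rightarrow$(1). This is Theorem \ref{ThmSB}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorConj}]
Since $E$ embeds into $C(\Delta)$, every $E$-singular operator is $C(\Delta)$-singular. By Lemma \ref{LemBorel}(1), the class $\fS E^\xi$ satisfies condition (3) of Theorem \ref{ThmGeneric}, so it is not generic.

Since $\FS\subset\fS^1$, it remains to treat $\fS^\xi$ with $\xi\geq1$. By Lemma \ref{LemBorel}(2), this class lies in a Borel set $\cA$ of strictly singular operators. The operator $U$ given by Theorem \ref{ThmAmalg} bounds $\cA$. By Proposition \ref{PropMinimal}, every closed infinite dimensional subspace on which $U$ is an isomorphism contains $\ell_1$. In particular, $U$ is $c_0$-singular, and hence $C(\Delta)$-singular.
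\end{proof}

\section{Concluding remarks and questions}\label{SecQuestions}

The minimality assumption in Theorem \ref{ThmSB}(2) cannot simply be dropped. The identities of $\ell_2$ and $\ell_3$ are $(\ell_2\oplus\ell_3)$-singular. An operator which bounds both of them fixes copies of $\ell_2$ and $\ell_3$, and, as these spaces are totally incomparable, it fixes a copy of $\ell_2\oplus\ell_3$.

Theorem \ref{ThmGeneric} shows that the operators with $r_{C(\Delta)}(A)\leq\zeta$ are bounded by an operator whose index is countable. Our proof does not estimate that index.

\begin{question}
Given $\zeta<\omega_1$, what is the least value of $r_{C(\Delta)}(U)$ for an operator $U$ which bounds $\{A\in\cL:r_{C(\Delta)}(A)\leq\zeta\}$?
\end{question}

Theorem \ref{ThmAmalg}(2) says nothing about domains with a complemented copy of $\ell_1$, and in particular about operators from $L_1$ into $Z$. The examples in \cite{GJ} show that Radon--Nikod\'ym operators need not factor through spaces with the Radon--Nikod\'ym property, so the next question cannot be reduced to spaces by factorization either.

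\begin{question}
Is the class of Radon--Nikod\'ym operators between separable Banach spaces strongly bounded?
\end{question}

\end{document}
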